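\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\va{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}

\begin{document}
\title{\bf The exact form of Chentsov's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a Young function $\varphi$ and a monotone interval function $w$ on $[0,1]$, small on short intervals, consider the processes which satisfy the three-point condition
$$
\E\varphi\Big(\frac{\min\{|X(t)-X(s)|,|X(u)-X(t)|\}}{w(s,u)}\Big)\le 1,\qquad s\le t\le u.
$$
We characterize the pairs $(w,\varphi)$ for which all such stochastically continuous processes have c\`adl\`ag modifications. If $\varphi(x)/x^p$ is nondecreasing for some $p>1$, the criterion is the existence of a majorizing measure. For $\varphi(x)=x^p$, $p\ge2$, the same criterion is necessary and sufficient for the central limit theorem in $D[0,1]$. In particular, the hypothesis on two-point increments in Hahn's central limit theorem can be omitted.
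\end{abstract}

\section{Introduction}

We write $\cP$ for the set of Borel probability measures on $[0,1]$, and $D[0,1]$ for the space of real c\`adl\`ag functions with the Skorokhod $J_1$ topology. If $x$ maps $[0,1]$ into a space with metric $\rho$ and $s\le t\le u$, we put
$$
\Delta_x(s,t,u):=\min\{\rho(x(s),x(t)),\rho(x(t),x(u))\},\qquad
\omega_x(\delta):=\sup_{u-s\le\delta}\Delta_x(s,t,u).
$$
A Young function is a strictly increasing convex $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ and $\varphi(1)=1$. The corresponding norm is $\|Y\|_\varphi:=\inf\{a>0:\E\varphi(|Y|/a)\le1\}$, and $\E|Y|\le\|Y\|_\varphi$ by Jensen's inequality. We shall constantly use the functions
$$
h(x):=\varphi^{-1}(1/x),\qquad H(x):=xh(x),\qquad x>0,
$$
with $h(0):=\infty$ and $H(0):=0$.
\smallskip

\noindent
A \emph{gauge} assigns a number $w(I)=w(s,u)\in[0,\infty)$ to each interval $I=[s,u]\subset[0,1]$, so that $w(I)\le w(J)$ for $I\subset J$, and $\sup_{u-s\le\delta}w(s,u)\to0$ as $\delta\to0$. No triangle inequality is assumed. We study the processes for which
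\begin{equation}\label{chen}
\E\varphi\Big(\frac{\Delta_X(s,t,u)}{w(s,u)}\Big)\le1\qquad\mbox{for }0\le s\le t\le u\le1.
\end{equation}
If $w(s,u)=0$, this means that $\Delta_X(s,t,u)=0$ a.s.
\smallskip

\noindent
Conditions of this type go back to Chentsov \cite{Che}. They are the standard way to obtain c\`adl\`ag paths and tightness in $D[0,1]$ from finite dimensional distributions. In the classical version \cite[Section 13]{Bil} one has $\varphi(x)=x^p$ and $w(s,u)^p=(F(u)-F(s))^\beta$, where $F$ is continuous and nondecreasing and $\beta>1$. B\'ezandry and Fernique \cite{BF} and Bloznelis and Paulauskas \cite{BP} replaced the power $\beta$ by integral tests. Ostrovsky and Sirota \cite{OS} gave sufficient conditions in terms of covering numbers.

The analogous question for a two-point condition $\|X(s)-X(t)\|_\varphi\le d(s,t)$ has been studied in more depth. Hahn and Klass \cite{HK} found the exact continuity criterion when $\varphi(x)=x^2$ and $d$ depends on $|s-t|$. For general metrics a majorizing measure always suffices for sample boundedness \cite{Tal,Bed}. It is necessary in some cases, but not in all \cite{Fer,Tal}. For (\ref{chen}) with a general gauge, to our knowledge, no necessary and sufficient condition was known. We give one which is valid for every $w$ and every $\varphi$.
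\smallskip

\noindent
An \emph{$\va$-partition} of $[a,b]$ is a family of closed intervals $P_i=[p_{i-1},p_i]$, where $a=p_0<\dots<p_n=b$ and $w(P_i)\le\va$. For $\mu\in\cP$ let
$$
N(\va,\mu):=\inf\sum_iH(\mu(P_i)),\qquad
\Gamma(\eta):=\sup_{\mu\in\cP}\int_0^\eta N(\va,\mu)\,d\va,
$$
the infimum being taken over all $\va$-partitions of $[0,1]$. The role of balls is played by the intervals $B(t,\va):=\{s:w(s\wedge t,s\vee t)\le\va\}$.

\begin{theorem}\label{t1}
For any gauge $w$ and any Young function $\varphi$ the following are equivalent:
\begin{itemize}
\item[(i)] every real, stochastically continuous process satisfying (\ref{chen}) has a c\`adl\`ag modification;
\item[(ii)] $\lim_{\eta\to0}\Gamma(\eta)=0$.
\end{itemize}
If $\varphi(x)/x^p$ is nondecreasing for some $p>1$, they are also equivalent to
\begin{itemize}
\item[(iii)] there is $m\in\cP$ such that
$$
\lim_{\eta\to0}\ \sup_{t\in[0,1]}\int_0^\eta\varphi^{-1}\Big(\frac1{m(B(t,\va))}\Big)d\va=0.
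$$
\end{itemize}
Moreover, under (ii), every process with values in a complete separable metric space which is right continuous in probability and satisfies (\ref{chen}) has a c\`adl\`ag modification. For these modifications $\E\,\omega_X(\delta)\to0$ as $\delta\to0$, uniformly in $X$.
\end{theorem}

Let $n(\va)$ be the least size of an $\va$-partition of $[0,1]$. Each point lies in at most two intervals of a partition, so Lemma \ref{young} below, with $y=1/n(\va)$, gives
\begin{equation}\label{ent}
1\le N(\va,\mu)\le3\varphi^{-1}(n(\va)).
\end{equation}
For gauges of the classical form the upper bound has the right order.

\begin{corollary}\label{c1}
Let $w(s,u)=a(F(u)-F(s))$, where $F$ is a continuous nondecreasing map of $[0,1]$ onto itself, and $a$ is nondecreasing with $a(0)=a(0+)=0$. Put $\delta(\va):=\sup\{\delta\le1:a(\delta)\le\va\}$. Then (i) holds if and only if $\int_0^1\varphi^{-1}(1/\delta(\va))d\va<\infty$. For $\varphi(x)=x^p$ this means that
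\begin{equation}\label{test}
\int_0^1a(\delta)\,\delta^{-1-1/p}\,d\delta<\infty.
\end{equation}
\end{corollary}

\begin{proof}
If $\mu=dF$, then each interval of an $\va$-partition has measure at most $\delta(\va)$, so $N(\va,\mu)\ge h(\delta(\va))$. On the other hand $n(\va)\le2/\delta(\va)$. By (\ref{ent}) and the concavity of $\varphi^{-1}$ we get $N(\va,\mu)\le6h(\delta(\va))$ for all $\mu$. The last assertion follows from the Fubini theorem.
\end{proof}

Tests like (\ref{test}) are the ones used in \cite{BF,BP}, and for regular $a$ their sharpness can also be seen from two-point examples such as those of \cite{HK}. The two problems are different, however. If $\varphi(x)=x$ and $w(s,u)=u-s$, the two-point condition gives a modification of bounded variation, whereas (i) fails.

\begin{remark}
Covering numbers do not suffice for general gauges. Let $\varphi(x)=x^p$, $p>1$. For $j\ge1$ divide $J_j=[2^{-j},2^{1-j}]$ into $n_j=\lceil(2^j/j)^p\rceil$ equal closed pieces. Let $w(I)$ be the largest $2^{-j}$ such that $I$ contains a piece of $J_j$, and $0$ if there is none. Suppose $2^{-k-1}\le\va<2^{-k}$. Then $n(\va)\ge n_k/2$, so $\int_0^1n(\va)^{1/p}d\va=\infty$. But $[0,2^{-k}]$ and the halves of the pieces of $J_1,\dots,J_k$ form an $\va$-partition, whence
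$$
N(\va,\mu)\le1+2\sum_{j\le k}n_j^{1/p}\mu(J_j)^{1-1/p}.
$$
Since $\sum_j2^{-jp}n_j<\infty$, H\"older's inequality shows that (ii) holds.
\end{remark}

The functional $\Gamma$ also gives the best maximal inequality that can be derived from (\ref{chen}); compare \cite[Section 10]{Bil}.

\begin{theorem}\label{t2}
Let $S(w,\varphi)$ be the supremum of $\E\sup_{s\le t\le u}\Delta_X(s,t,u)$ over all real c\`adl\`ag processes satisfying (\ref{chen}). There is a universal constant $K$ such that
$$
K^{-1}\Gamma(w(0,1))\le w(0,1)+S(w,\varphi)\le K\,\Gamma(w(0,1)).
$$
\end{theorem}

Our last result concerns sums of independent copies $X_1,X_2,\dots$ of a real c\`adl\`ag process $X$. We say that $X$ satisfies the CLT if the processes
$$
S_n(X):=n^{-1/2}\sum_{i=1}^n(X_i-\E X)
$$
have paths in $D[0,1]$ and converge there in law to a Gaussian process. Hahn \cite{Ha2} proved the CLT for centered square integrable $X$ under two hypotheses:
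\begin{align}
\E(X(t)-X(s))^2&\le(G(t)-G(s))^\alpha,&&\alpha>1/2,\label{h1}\\
\E(X(t)-X(s))^2(X(u)-X(t))^2&\le(F(u)-F(s))^\beta,&&\beta>1,\label{h2}
\end{align}
where $F,G$ are continuous and nondecreasing. The theorems of \cite{BF,BP} weaken these hypotheses, but still use one of each kind. In $C[0,1]$ the exact homogeneous second moment condition was found in \cite{Ha1}. We find the exact three-point condition in $D[0,1]$, and it needs no two-point hypothesis. One can even replace $\Delta_x$ by the smaller quantity
$$
M_x(s,t,u):=\mathrm{dist}\big(x(t),[x(s)\wedge x(u),\,x(s)\vee x(u)]\big),
$$
for which Avram and Taqqu \cite{AT} proved maximal inequalities of the classical type.

\begin{theorem}\label{t3}
Let $w$ be a gauge and $\varphi(x)=x^p$, $p\ge2$. The following are equivalent to each other and to (i)--(iii):
\begin{itemize}
\item[(a)] $\Gamma(1)<\infty$;
\item[(b)] the CLT holds for every real c\`adl\`ag $X$ with $\E X(0)^2+\E X(1)^2<\infty$ and $\E\Delta_X(s,t,u)^p\le w(s,u)^p$ for all $s\le t\le u$;
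\item[(c)] the CLT holds for every real c\`adl\`ag $X$ with $\E X(0)^2+\E X(1)^2<\infty$ and $\E M_X(s,t,u)^p\le w(s,u)^p$ for all $s\le t\le u$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $X$ be a real c\`adl\`ag process with $\E X(0)^2+\E X(1)^2<\infty$, and let $a,F$ be as in Corollary \ref{c1}. If $\E M_X(s,t,u)^p\le a(F(u)-F(s))^p$ for some $p\ge2$ and (\ref{test}) holds, then $X$ satisfies the CLT. In particular (\ref{h2}) implies the CLT without (\ref{h1}).
\end{corollary}

\begin{proof}
Combine Theorem \ref{t3} with Corollary \ref{c1}. Condition (\ref{h2}) gives $\E\Delta_X(s,t,u)^4\le(F(u)-F(s))^\beta$. After normalizing $F$ we can therefore take $p=4$ and $a(\delta)=C\delta^{\beta/4}$.
\end{proof}

The estimate on a tree (Lemma \ref{chain}) and the use of sums of nested indicators as examples come from the two-point theory of Fernique \cite{Fer} and Talagrand \cite{Tal}. Comparing a value of the process with the values at both ends of an interval is the classical device of \cite{Che,Bil}. The main additional difficulty is that (\ref{chen}) is not stable under sums. For the examples we avoid it by placing all jumps on separated nets. For the CLT we expand each path into a monotone function and a series of unimodal ones.

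\section{Notation and Preliminaries}

\noindent
{\bf Young functions}

\begin{lemma}\label{young}
The function $h$ is decreasing, and $h(x/L)\le Lh(x)$ for $L\ge1$. The function $H$ is nondecreasing and subadditive, and
$$
H(x)\le xh(y)+H(y)\qquad\mbox{for }x\ge0,\ y>0.
$$
\end{lemma}

\begin{proof}
By concavity $\varphi^{-1}(y)/y$ is nonincreasing. Thus $H$ is nondecreasing, which is the same as $h(x/L)\le Lh(x)$. Next, $H(x+y)=xh(x+y)+yh(x+y)\le H(x)+H(y)$. Finally $H(x)\le xh(y)$ if $x\ge y$, and $H(x)\le H(y)$ otherwise.
\end{proof}

Obtaining a majorizing measure from an extremal problem is an idea of Fernique; see \cite{BDOS} for a recent treatment. We need the following version.

\begin{lemma}\label{equal}
Let $\cC_1,\dots,\cC_n$ be successively finer partitions of a finite set $\Lambda$, the last one into singletons, and let $c_1,\dots,c_n>0$. Denote by $C_k(x)$ the element of $\cC_k$ containing $x$. There are a strictly positive probability $\nu$ on $\Lambda$ and a number $V$ such that
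$$
\sum_kc_kh(\nu(C_k(x)))=V\qquad\mbox{for all }x\in\Lambda.
$$
Moreover, for every probability $\mu$ on $\Lambda$,
$$
V=\sum_kc_k\sum_{C\in\cC_k}H(\nu(C))\ge\frac12\sum_kc_k\sum_{C\in\cC_k}H(\mu(C)).
$$
\end{lemma}

\begin{proof}
Put $\Psi(x):=\int_1^xh(y)dy$, allowing $\Psi(0)=-\infty$. Let $\nu$ maximize the upper semicontinuous function $\sum_kc_k\sum_{C\in\cC_k}\Psi(\nu(C))$ over the probabilities on $\Lambda$. The maximum is finite. If $\nu(x)=0$, then moving a small mass $\delta$ to $x$ from a point of positive mass gains at least $c_n\delta h(\delta)$ and loses $O(\delta)$. This is impossible because $h(0+)=\infty$. So $\nu$ is strictly positive, and all partial derivatives at $\nu$ are equal. This is the first assertion.

Integrating it against $\nu$ gives the formula for $V$. Integrating it against $\mu$ and using $H(\mu(C))\le\mu(C)h(\nu(C))+H(\nu(C))$ gives the inequality.
\end{proof}

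\begin{lemma}\label{chain}
Let $(G_i)$ be a countable family of sets of positive measure in a probability space $(\cB,m)$. Let $a_i>0$, and suppose that $\sum_ia_ih(m(G_i))1_{G_i}\le\sigma$ everywhere. If the random variables $Y_i\ge0$ satisfy $\E\varphi(Y_i/a_i)\le\kappa$, then there is a random variable $Z$ such that
$$
\sum_iY_i1_{G_i}\le Z\ \mbox{ on }\cB,\qquad \E Z\le(1+\kappa)\sigma.
$$
For $\varphi(x)=x^p$ there is also such a majorant with $\E Z^p\le\kappa\sigma^p$.
\end{lemma}

\begin{proof}
Put $\lambda_i:=a_ih(m(G_i))$ and $W:=\sum_i\lambda_im(G_i)\varphi(Y_i/a_i)$. Integrating the hypothesis we get $\sum_i\lambda_im(G_i)\le\sigma$, so $\E W\le\kappa\sigma$. If $Y_i>\lambda_i$, convexity gives
$$
\varphi(Y_i/a_i)\ge\frac{Y_i}{\lambda_i}\varphi(\lambda_i/a_i)=\frac{Y_i}{\lambda_im(G_i)}.
$$
Hence we can take $Z=\sigma+W$. If $\varphi(x)=x^p$, then $W=\sum_i\lambda_i(Y_i/\lambda_i)^p$, and by H\"older's inequality we can take $Z=\sigma^{1-1/p}W^{1/p}$.
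\end{proof}

\noindent
{\bf Gauges}
\smallskip

\noindent
Our statements are invariant under multiplying $w$ and the metric by a common constant. So from now on $w(0,1)\le1$. For $l\ge0$ put
$$
\gamma_l:=\sup_{\mu\in\cP}\sum_{k>l}2^{-k}N(2^{-k},\mu).
$$
As $N(\va,\mu)$ is nonincreasing in $\va$, we have
\begin{equation}\label{disc}
\Gamma(2^{-l})\le\gamma_l\le2\Gamma(2^{-l}).
\end{equation}
An $\va$-partition is \emph{minimal} if it has the least possible size. In a minimal partition the union of two adjacent intervals has gauge greater than $\va$.

\begin{lemma}\label{enlarge}
Let $\Gamma'$ correspond to the gauge $w'(s,u):=\max\{w(s,u),(u-s)^2\}$. Then $\Gamma'(\eta)\le\Gamma(\eta)+4\sqrt\eta$ for $\eta\le1$.
\end{lemma}

\begin{proof}
Let $\va\le1$. Take the common refinement of an $\va$-partition for $w$ and a partition into at most $2\va^{-1/2}$ intervals of length at most $\sqrt\va$. Each interval of the refinement is contained in an interval of one of the two partitions which has the same left endpoint. This assignment is injective. Since $H\le1$ on $[0,1]$, passing from $w$ to $w'$ increases $N(\va,\mu)$ by at most $2\va^{-1/2}$.
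\end{proof}

\noindent
{\bf The tree of intervals}
\smallskip

\noindent
In the rest of this section we assume that
\begin{equation}\label{low}
(u-s)^2\le w(s,u)\le1.
\end{equation}
Let $\cA_0:=\{[0,1]\}$. We obtain $\cA_k$ by replacing each interval of $\cA_{k-1}$ with a minimal $2^{-k}$-partition of it, whose elements are called its children. Let $Q_k$ be the set of endpoints of the intervals of $\cA_k$, and $Q:=\bigcup_kQ_k$. By (\ref{low}) the mesh of $\cA_k$ tends to zero, so $Q$ is dense.

\begin{lemma}\label{tree}
For $\mu\in\cP$ and $k\ge1$,
$$
\sum_{A\in\cA_k}H(\mu(A))\le1+4\sum_{j=1}^kN(2^{-j},\mu).
$$
\end{lemma}

\begin{proof}
Call $A\in\cA_j$ \emph{new} if it differs from its parent. A new interval has an adjacent sibling, which is also new, and their union has gauge greater than $2^{-j}$. Let $P$ be a closed interval with $w(P)\le2^{-j}$. If $P$ contained three new intervals of $\cA_j$, it would contain the middle one together with an adjacent sibling. Hence $P$ contains at most two of them and meets at most four. For any $2^{-j}$-partition $(P_i)$ of $[0,1]$, Lemma \ref{young} now gives
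$$
\sum_{A\in\cA_j\ \mathrm{new}}H(\mu(A))\le\sum_{A\in\cA_j\ \mathrm{new}}\ \sum_{i:\,P_i\cap A\ne\emptyset}H(\mu(P_i))\le4\sum_iH(\mu(P_i)).
$$
Every $A\in\cA_k$ other than $[0,1]$ is new at some level $j\le k$, and the lemma follows.
\end{proof}

Let $\cB$ be the space of branches, that is, of sequences $\beta=(A_k(\beta))_{k\ge0}$ with $A_k(\beta)\in\cA_k$ and $A_{k+1}(\beta)\subset A_k(\beta)$. For a probability $m$ on $\cB$ and $A\in\cA_k$ we write $m(A):=m\{\beta:A_k(\beta)=A\}$, and we put
$$
\sigma_l(m):=\sup_{\beta\in\cB}\sum_{k>l}2^{-k}h(m(A_k(\beta))).
$$

\begin{proposition}\label{meas}
There is a probability $m$ on $\cB$ with $\sigma_0(m)\le13\gamma_0$. If $\gamma_l\to0$, then there is one with $\sigma_0(m)<\infty$ and $\sigma_l(m)\to0$.
\end{proposition}

\begin{proof}
We may assume that $\gamma_0<\infty$; by (\ref{ent}) this holds if $\gamma_l\to0$. Put
$$
\theta_l:=\sup_{\mu\in\cP}\sum_{k>l}2^{-k}\sum_{A\in\cA_k}H(\mu(A)).
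$$
Apply Lemma \ref{tree} and change the order of summation. The coefficient of $N(2^{-j},\mu)$ is $\min\{2^{-l},2^{1-j}\}$. Treating $j\le i$ and $j>i$ separately, we get
$$
\theta_l\le2^{-l}+4\cdot2^{i-l}\gamma_0+8\gamma_i\qquad\mbox{for }0\le i\le l.
$$
Since $\gamma_0\ge1$, it follows that $\theta_0\le13\gamma_0$. It also follows that $\theta_l\to0$ if $\gamma_l\to0$.

Fix $l$. For $L>l$ apply Lemma \ref{equal} to $\Lambda=\cA_L$, with the partitions induced by $\cA_k$, $l<k\le L$, and with $c_k=2^{-k}$. Placing the masses of $\nu$ at the midpoints of the intervals of $\cA_L$, we see that $V\le\theta_l$. Let $L\to\infty$ along a subsequence for which the mass of every interval of the tree converges. The limits are additive, so they define a probability $m_l$ on $\cB$. As $h:[0,1]\to[1,\infty]$ is continuous, $\sigma_l(m_l)\le\theta_l$. The measure $m_0$ proves the first assertion.

For the second, choose $l_0=0$ and $l_j$ with $\theta_{l_j}\le4^{-j}$ for $j\ge1$. Put $m:=\sum_{j\ge0}2^{-j-1}m_{l_j}$. By Lemma \ref{young}, $\sigma_{l_j}(m)\le2^{j+1}\theta_{l_j}$.
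\end{proof}

\section{Proof of Theorem 1}

\noindent
{\bf Sufficiency of (ii)}
\smallskip

\noindent
By Lemma \ref{enlarge} we may assume (\ref{low}). Let $x$ be a function on $Q$ with values in a metric space. For $A=[c,d]\in\cA_k$, $k\ge1$, with parent $[a,b]$, put
$$
Y_{k,A}:=\max\{\Delta_x(a,c,b),\ \Delta_x(a,d,b),\ \Delta_x(a,c,d)\},
$$
and let
$$
Z_l:=\sup_{\beta\in\cB}\sum_{k>l}Y_{k,A_k(\beta)}.
$$

\begin{lemma}\label{det}
If $j\ge l$, $[a,b]\in\cA_j$ and $t\in Q\cap[a,b]$, then $\Delta_x(a,t,b)\le Z_l$. If $s\le t\le u$ are points of $Q$ in one interval of $\cA_l$, then $\Delta_x(s,t,u)\le5Z_l$.
\end{lemma}

\begin{proof}
Choose a branch $(A_k)$ such that $A_j=[a,b]$ and $t$ is an endpoint of some $A_n$, $n\ge j$. The value of $x$ at each endpoint of $A_k$ is within $Y_{k,A_k}$ of its value at an endpoint of $A_{k-1}$. Going from $k=n$ down to $k=j+1$ proves the first assertion.

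Now let $[a,b]\in\cA_l$ and $z:=Z_l<\infty$. If $\rho(x(a),x(b))\le3z$, then any two values of $x$ on $Q\cap[a,b]$ are within $5z$ of each other, and we are done. Otherwise call $t\in Q\cap[a,b]$ a \emph{left} point if $\rho(x(t),x(a))\le z$, and a \emph{right} point if $\rho(x(t),x(b))\le z$. Each point has exactly one type. Values at points of different types are more than $z$ apart.

We show by induction on $j\ge l$ that in $Q_j\cap[a,b]$ all left points precede all right points. This is clear for $j=l$. Suppose it holds for $j$, and let $[a',b']\in\cA_j$ lie in $[a,b]$. If $a'$ and $b'$ have the same type, then by the first assertion all points of $Q\cap[a',b']$ have that type. Otherwise $a'$ is left and $b'$ is right. A child $[c,d]$ with $c$ right and $d$ left would give $\Delta_x(a',c,d)>z$, contrary to the definition of $Z_l$. This completes the induction.

Thus for $s\le t\le u$ the point $t$ has the type of $s$ or of $u$, and $\Delta_x(s,t,u)\le2z$.
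\end{proof}

Let $X$ satisfy (\ref{chen}), and define $Y_{k,A}$ and $Z_l$ for its paths. The variable $Z_l$ is measurable, being a supremum of countably many finite sums. The triples in $Y_{k,A}$ lie in an interval of gauge at most $2^{1-k}$, so $\E\varphi(Y_{k,A}/2^{1-k})\le3$. By Lemma \ref{chain}, for every probability $m$ on $\cB$,
\begin{equation}\label{EZ}
\E Z_l\le8\sigma_l(m).
\end{equation}
Under (ii), Proposition \ref{meas} gives $m$ with $\sigma_l(m)\to0$. As $Z_l$ is nonincreasing, $Z_l\to0$ a.s.

On this event $X|_Q$ has one-sided limits at every point. Indeed, suppose that such a limit does not exist. By completeness there are $\va>0$ and a strictly monotone sequence $t_n\in Q$ with $\rho(X(t_n),X(t_{n+1}))\ge\va$ for all $n$. For each $l$ this sequence eventually stays in one interval of $\cA_l$. So $\va\le5Z_l$ for all $l$, a contradiction.

Put $\tilde X(t):=\lim_{Q\ni s\downarrow t}X(s)$ for $t<1$, with $s>t$, and $\tilde X(1):=X(1)$. This process is c\`adl\`ag. If $X$ is right continuous in probability, it is a modification of $X$.

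It remains to estimate $\omega_X$ for c\`adl\`ag $X$, and it suffices to consider triples in $Q$. Fix $n>l$, and let $\delta$ be smaller than the lengths of all intervals of $\cA_n$. For $e\in Q_l\cap(0,1)$ let $[a_e,e]$ and $[e,b_e]$ be the two intervals of $\cA_n$ containing $e$. A triple with $u-s\le\delta$ lies either in one interval of $\cA_l$ or in some $[a_e,b_e]$.

In the second case put $y:=\Delta_X(a_e,e,b_e)$, and suppose for instance that $y=\rho(X(a_e),X(e))$. By Lemma \ref{det}, all values of $X$ on $Q\cap[a_e,e]$ are within $Z_l+y$ of $X(e)$. Move the points of the triple which lie in $[a_e,e]$ to $e$. This changes $\Delta_X$ by at most $2(Z_l+y)$, and the new triple lies in one interval of $\cA_l$. So the original triple has $\Delta_X\le7Z_l+2y$. Therefore
$$
\E\,\omega_X(\delta)\le56\sigma_l(m)+2\sum_{e\in Q_l\cap(0,1)}w(a_e,b_e).
$$
The right side does not depend on $X$. It is small if first $l$ and then $n$ are taken large. This proves (ii)$\Rightarrow$(i) and the last part of the theorem.
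\medskip

\noindent
{\bf Necessity of (ii)}
\smallskip

\noindent
Here we assume only that $w(0,1)\le1$. All our examples come from one construction. By a \emph{block} we mean a finite set of consecutive positive integers.

\begin{proposition}\label{ex}
Let $\cK_1,\cK_2,\dots$ be a finite or infinite sequence of disjoint blocks, and let $\mu_j\in\cP$. There are random c\`adl\`ag step functions $f_j\ge0$ such that:
\begin{itemize}
\item[(A)] $\|\sum_jf_j(t)\|_\varphi\le1$ for every $t$;
\item[(B)] a.s., for each $j$, there is an interval of positive length on which
$$
f_j\ge\frac1{20}\sum_{k\in\cK_j}2^{-k}N(2^{-k},\mu_j);
$$
\item[(C)] for any random variables $|c_j|\le1$, the process $X=\frac16\sum_jc_jf_j$ is stochastically continuous and satisfies (\ref{chen}).
\end{itemize}
\end{proposition}

\begin{proof}
We first construct finite random sets $\emptyset=T_0\subset T_1\subset\dots\subset(0,1)$. Fix a minimal $2^{-k}$-partition $P_1,\dots,P_n$ of $[0,1]$, and write $P_i^*:=\bigcup_{|j-i|\le2}P_j$. For every $i$ divisible by $3$ such that $P_i^*\cap T_{k-1}=\emptyset$, choose independently a uniform point in the interior of $P_i$. Let $T_k$ consist of $T_{k-1}$ and these points. Clearly $\P(t\in T_k)=0$ for each fixed $t$.

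Between an added point and any other point of $T_k$ there are two adjacent intervals of the partition. By induction we obtain
\begin{equation}\label{sep}
w(e,e')>2^{-k}\qquad\mbox{for }e<e',\quad e,e'\in T_k.
\end{equation}
The points of $T_k$ cut $[0,1]$ into cells $[e,e')$, the last one being closed. Let $\cC_k$ be the family of these cells.

Each cell meets at most ten of the $P_i$. Otherwise its interior would contain seven consecutive ones, hence some $P_i^*$ with $i$ divisible by $3$, and every such $P_i^*$ meets $T_k$. By Lemma \ref{young}, for every $\mu\in\cP$,
\begin{equation}\label{cov}
N(2^{-k},\mu)\le\sum_iH(\mu(P_i))\le10\sum_{C\in\cC_k}H(\mu(C)).
\end{equation}

Now condition on all the sets $T_k$. For each $j$ apply Lemma \ref{equal} to $\Lambda=\cC_{\max\cK_j}$, with the partitions induced by $\cC_k$, $k\in\cK_j$, and with the coefficients $2^{-k}$. We obtain a probability $\nu_j$ and a number $V_j$. They can be chosen to depend only on the combinatorial type of these partitions, so they are measurable. Choose a random element of $\Lambda$ with law $\nu_j$. For $k\in\cK_j$ let $C_k$ be the cell of $\cC_k$ containing it, and put
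$$
\xi_k:=2^{-k}h(\nu_j(C_k))1_{C_k},\qquad f_j:=\sum_{k\in\cK_j}\xi_k.
$$
For $k$ outside the blocks put $\xi_k:=0$. On the chosen cell $f_j=V_j$, so Lemma \ref{equal} and (\ref{cov}) give (B).

Let $k\in\cK_j$ and $t\in C\in\cC_k$. Conditionally, $\varphi(2^k\xi_k(t))$ equals $1/\nu_j(C)$ with probability $\nu_j(C)$, and vanishes otherwise. Thus $\|\xi_k(t)\|_\varphi\le2^{-k}$, and the functions $R_k:=\sum_{i>k}\xi_i$ satisfy
\begin{equation}\label{rem}
\|R_k(t)\|_\varphi\le2^{-k}\qquad\mbox{for all }t.
\end{equation}
This gives (A). It also gives the stochastic continuity of $X$, because each $\xi_k$ is a.s.\ continuous at a fixed point.

Finally, let $s\le t\le u$ and $w(s,u)\le2^{-k}$, $k\ge0$. By (\ref{sep}) the interval $[s,u]$ contains at most one point of $T_k$. So $t$ shares a cell of $\cC_k$ with $s$ or with $u$, and $\xi_1,\dots,\xi_k$ are constant on that cell. Consequently
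$$
6\Delta_X(s,t,u)\le R_k(s)+R_k(t)+R_k(u),
$$
and $\|\Delta_X(s,t,u)\|_\varphi\le2^{-k-1}$ by (\ref{rem}). We obtain (\ref{chen}) by taking the largest admissible $k$, or by letting $k\to\infty$ if $w(s,u)=0$.
\end{proof}

Suppose that (ii) fails. By (\ref{disc}) there are $c>0$, infinitely many disjoint blocks $\cK_j$ and measures $\mu_j$ such that
\begin{equation}\label{fail}
\sum_{k\in\cK_j}2^{-k}N(2^{-k},\mu_j)\ge20c\qquad\mbox{for all }j.
\end{equation}
Take $f_j$ from Proposition \ref{ex}, and let $r_j$ be independent symmetric signs, independent of $(f_j)$. Put $X:=\frac16\sum_jr_jf_j$, with the value $0$ where the series does not converge absolutely. We claim that $X$ has no c\`adl\`ag modification. This can be deduced from the It\^o--Nisio theorem in $D[0,1]$ of \cite{BR}, but a direct argument is short.

Suppose such a modification exists. By the Fubini theorem it a.s.\ coincides with $X$ almost everywhere on $[0,1]$. Also $\sum_j\int_0^1f_j<\infty$ a.s., by (A). So we can fix a realization of $(f_j)$ for which this sum is finite, (B) holds, and for almost all signs $\sum_jr_jf_j$ is equal a.e.\ to a c\`adl\`ag function.

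Choose distinct points $t_j$ such that $f_j\ge c$ in a neighbourhood of $t_j$. Along an infinite set $\mathcal N$ of indices they converge strictly monotonically to some $t_*$. For $j\in\mathcal N$ choose an open interval $J_j\ni t_j$ on which $f_j\ge c$, so that $t_*\notin J_j$ and $|J_j|\to0$. Let $L_j(f)$ be the average of $f$ over $J_j$. Then the variables
$$
\zeta_j:=\sum_ir_iL_j(f_i),\qquad j\in\mathcal N,
$$
converge a.s., namely to a one-sided limit at $t_*$ of the c\`adl\`ag function.

On the other hand, for fixed $j\in\mathcal N$ we have $L_j(f_i)\to0$ as $i\to\infty$. Hence $L_i(f_i)-L_j(f_i)\ge c/2$ for some $i\in\mathcal N$, $i>j$. This number is the coefficient of $r_i$ in $\zeta_i-\zeta_j$. Conditioning on the other signs, we get $\P(|\zeta_i-\zeta_j|\ge c/2)\ge1/2$. This contradiction proves (i)$\Rightarrow$(ii).
\medskip

\noindent
{\bf Majorizing measures}
\smallskip

\noindent
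Assume (ii). Enlarging the gauge makes the balls smaller, so we may assume (\ref{low}). Take $m$ with $\sigma_l(m)\to0$. Let $\bar m\in\cP$ be its image under the map sending $\beta$ to the unique point of $\bigcap_kA_k(\beta)$. Every $t$ is the image of some branch $(A_k)$, and then $A_k\subset B(t,2^{-k})$ and $\bar m(A_k)\ge m(A_k)$. Hence
$$
\int_0^{2^{-l}}h(\bar m(B(t,\va)))\,d\va\le\sigma_l(m),
$$
and (iii) follows.

Conversely, let $m\in\cP$ satisfy (iii), and let $\varphi(x)/x^p$ be nondecreasing, $p>1$. Then $H(x/L)\le L^{1/p-1}H(x)$ for $L\ge1$. We fix $L$ with $L^{1/p-1}=1/10$. Take a minimal $2^{-k}$-partition $(P_i)$ of $[0,1]$, and put
$$
a_i:=m(P_i),\qquad b_i:=\sum_{|j-i|\le2}a_j,\qquad g_k:=\sum_ih(b_i)1_{P_i}.
$$
If $t\in P_i$, minimality gives $B(t,2^{-k})\subset\bigcup_{|j-i|\le2}P_j$. Thus $b_i>0$ and $g_k(t)\le2h(m(B(t,2^{-k})))$.

By subadditivity, $\sum_iH(b_i)\le5\sum_iH(a_i)$. If $a_i\ge b_i/L$, then $H(a_i)\le La_ih(b_i)$. Otherwise $H(a_i)\le H(b_i)/10$. Therefore
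$$
\sum_iH(a_i)\le L\int g_k\,dm+\frac12\sum_iH(a_i),
$$
and so $\sum_iH(b_i)\le10L\int g_k\,dm$. For any $\mu\in\cP$, Lemma \ref{young} now gives
$$
N(2^{-k},\mu)\le\sum_i\big(\mu(P_i)h(b_i)+H(b_i)\big)\le\int g_k\,d\mu+10L\int g_k\,dm.
$$
Multiplying by $2^{-k}$ and summing over $k>l$, we obtain
$$
\gamma_l\le4(1+10L)\sup_t\int_0^{2^{-l}}h(m(B(t,\va)))\,d\va.
$$
Thus (ii) holds, and Theorem \ref{t1} is proved. \hfill$\square$

\section{Proof of Theorem 2}

If $w(0,1)=0$, all the terms vanish. So let $w(0,1)=1$, and note that $\Gamma(1)\ge1$.

For the upper bound we pass to the gauge $w'$ of Lemma \ref{enlarge}, for which $\Gamma'(1)\le5\Gamma(1)$. By (\ref{disc}) and Proposition \ref{meas}, the branches of its tree carry a probability $m$ with $\sigma_0(m)\le130\,\Gamma(1)$. If $X$ is c\`adl\`ag and satisfies (\ref{chen}), then Lemma \ref{det} and (\ref{EZ}) give
$$
\E\sup_{s\le t\le u}\Delta_X(s,t,u)\le5\,\E Z_0\le40\,\sigma_0(m)\le5200\,\Gamma(1).
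$$

For the lower bound apply Proposition \ref{ex} to the single block $\{1,\dots,L\}$ and any $\mu\in\cP$. The process $X=f_1/6$ is c\`adl\`ag and satisfies (\ref{chen}). As it is nonnegative, $\Delta_X(0,t,1)\ge X(t)-X(0)-X(1)$. By (A) and (B),
$$
6S(w,\varphi)\ge\frac1{20}\sum_{k=1}^L2^{-k}N(2^{-k},\mu)-2.
$$
Taking the supremum over $L$ and $\mu$, we get $\Gamma(1)\le\gamma_0\le120\,S(w,\varphi)+40$. \hfill$\square$

\section{Proof of Theorem 3}

In this section $h(x)=x^{-1/p}$, $H(x)=x^{1-1/p}$, and $C_p$ denotes constants which depend only on $p$.

By (\ref{ent}), (ii) implies (a). If (ii) fails, take blocks and measures as in (\ref{fail}), and put $\mu:=\frac1n\sum_{j\le n}\mu_j$. Then $N(\va,\mu)\ge n^{1/p-1}N(\va,\mu_j)$ for $j\le n$. So $\gamma_0\ge20cn^{1/p}$ for every $n$, and (a) fails. Thus (a) is equivalent to (ii). Also (c) implies (b), because $M_x\le\Delta_x$.

Suppose next that (a) fails. Then $\gamma_l=\infty$ for all $l$. Hence Proposition \ref{ex} provides functions $f_j$, $j\ge1$, with $\|f_j\|_\infty\ge6\cdot4^j$ a.s. Take a symmetric sign $r$ and an index $\tau$ with $\P(\tau=j)=2^{-j}$, independent of each other and of $(f_j)$. The process $X:=rf_\tau/6$ is symmetric and c\`adl\`ag. By (A) and (C) it satisfies the hypotheses of (b). Among $n=2^j$ independent copies of $X$, with probability at least $1/2$ some copy has $\tau=j$. L\'evy's inequality gives
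$$
\P\big(\|S_n(X)\|_\infty\ge2^{3j/2}\big)\ge\frac12\,\P\big(\max_{i\le n}\|X_i\|_\infty\ge4^j\big)\ge\frac14.
$$
So $(S_n(X))$ is not tight, and (b) fails.
\smallskip

\noindent
It remains to derive (c) from (ii). By Lemma \ref{enlarge} we may assume (\ref{low}). Fix $m$ from Proposition \ref{meas} with $\sigma_0(m)<\infty$ and $\sigma_l(m)\to0$.

We first refine the tree into a binary one. If an interval $I$ is a union of elements of $\cA_k$, put $G_I:=\{\beta:A_k(\beta)\subset I\}$ and $m(I):=m(G_I)$. Let $I\in\cA_{k-1}$ have at least two children. Choose a child $A$ such that the parts of $I$ to the left and to the right of $A$ both have mass at most $m(I)/2$. Cut $I$ at the left endpoint of $A$, and then cut the piece containing $A$ at the right endpoint of $A$. A cut at an endpoint of $I$ is omitted. Repeat this procedure in the left and right parts, until only elements of $\cA_k$ remain.

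Let $\cD_k$ be the family of all intervals which are cut in passing from $\cA_{k-1}$ to $\cA_k$, and let $\cD:=\bigcup_{k\ge1}\cD_k$. Each $I\in\cD$ is cut at one point $t_I$ into two \emph{halves}. Both halves belong to $\cD$, since the mesh of $\cA_k$ tends to zero. So $\cD$ is a binary tree with root $[0,1]$. Every $t\in Q\cap(0,1)$ equals $t_I$ for exactly one $I$, and it is interior only to this $I$ and its ancestors. Note that $w(I)\le2^{1-k}$ for $I\in\cD_k$.

\begin{lemma}\label{bin}
Let $Y_I\ge0$ be random variables with $\E Y_I^p\le\kappa\,2^{(1-k)p}$ for $I\in\cD_k$. Then
$$
\E\sup_{t\in Q}\Big(\sum_{k>l}\ \sum_{I\in\cD_k:\ t\in\mathrm{int}\,I}Y_I\Big)^p\le C_p\,\kappa\,\sigma_l(m)^p.
$$
\end{lemma}

\begin{proof}
Let $A\in\cA_k$, and let $I_1\supset I_2\supset\dots$ be the elements of $\cD_k$ which contain $A$. Each round of the procedure makes at most two cuts, and the next round starts from an interval of at most half the mass. Hence $m(I_{i+3})\le m(I_i)/2$. Since $m(I_i)\ge m(A)$, we have $\sum_im(I_i)^{-1/p}\le C_pm(A)^{-1/p}$. It follows that
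$$
\sum_{k>l}\sum_{I\in\cD_k}2^{1-k}h(m(G_I))1_{G_I}\le C_p\sigma_l(m).
$$
Given $t$, choose a branch $\beta$ all of whose intervals contain $t$. Then $\beta\in G_I$ whenever $t$ is interior to $I$. So the assertion follows from Lemma \ref{chain}.
\end{proof}

For $x:Q\to\mathbb R$ and $I=[s,u]\in\cD$ we write $M_I:=M_x(s,t_I,u)$.

\begin{lemma}\label{dec}
Every $x:Q\to\mathbb R$ can be written as $x=g+\sum_{I\in\cD}b_I$, where the values of $g$ and $b_I$ depend measurably on $x$, and:
\begin{itemize}
\item $g$ is monotone, $g(0)=x(0)$ and $g(1)=x(1)$;
\item $b_I$ vanishes outside the open interval $(s,u)$, where $I=[s,u]$;
\item $b_I$ is monotone on each half of $I$, and $|b_I(t_I)|=M_I$.
\end{itemize}
\end{lemma}

\begin{proof}
For $I=[s,u]\in\cD$ let $\pi_I$ be the nearest point projection of $\mathbb R$ onto the segment with endpoints $x(s)$ and $x(u)$. We define functions $g_I$ and $\tilde g_I$ on $Q\cap I$ by the following rules. Both agree with $x$ at $s$ and $u$. On each half $I'$ of $I$ we have $\tilde g_I=g_{I'}$. Finally $g_I=\pi_I\circ\tilde g_I$. These rules determine each value after finitely many steps, because a point of $Q$ is interior to only finitely many intervals of $\cD$.

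Put $g:=g_{[0,1]}$, and let $b_I:=\tilde g_I-g_I$ on $Q\cap I$ and $b_I:=0$ elsewhere. If $t=t_J$, then $\tilde g_J(t)=x(t)$, and the sum of $b_I(t)$ over $J$ and its ancestors telescopes to $x(t)-g(t)$.

Let $Q_{I,n}$ be the set of endpoints of the intervals $n$ generations below $I$. We show by induction on $n$ that, for every $I$, the function $g_I$ is monotone on $Q_{I,n}$. This is trivial for $n=0$. If it holds for $n$, then on $Q_{I,n+1}$ the function $\tilde g_I$ goes monotonically from $x(s)$ to $x(t_I)$, and then monotonically to $x(u)$. By symmetry assume that $x(s)\le x(u)$. On $Q_{I,n+1}$ there are three cases.
\begin{itemize}
\item If $x(s)\le x(t_I)\le x(u)$, then $g_I=\tilde g_I$ and $b_I=0$.
\item If $x(t_I)>x(u)$, then $g_I=\min\{\tilde g_I,x(u)\}$ and $b_I=(\tilde g_I-x(u))_+$.
\item If $x(t_I)<x(s)$, then $g_I=\max\{\tilde g_I,x(s)\}$ and $b_I=-(x(s)-\tilde g_I)_+$.
\end{itemize}
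In each case $g_I$ is nondecreasing, which completes the induction. The same formulas give the stated properties of $b_I$.
\end{proof}

Now let $X$ satisfy the hypotheses of (c), and apply Lemma \ref{dec} to its paths. We write $b_I^i$ and $M_I^i$ for the objects attached to the copy $X_i$, and $\|\cdot\|$ for the supremum over $Q$. Let $r_i$ be independent symmetric signs, independent of the copies.

\begin{lemma}\label{rad}
The variable $U_I:=\|n^{-1/2}\sum_{i\le n}r_ib_I^i\|$ satisfies $\E U_I^p\le C_pw(I)^p$.
\end{lemma}

\begin{proof}
Condition on the copies, and let $I'$ be a half of $I$. With $c_i:=b_I^i(t_I)$ we have
$$
b_I^i(t)=c_i\int_0^11\{|b_I^i(t)|>v|c_i|\}\,dv\qquad\mbox{for }t\in Q\cap I'.
$$
Fix $v_1,\dots,v_n\in(0,1)$. The sets $\{t\in Q\cap I':|b_I^i(t)|>v_i|c_i|\}$ are ordered by inclusion, since each $|b_I^i|$ increases towards $t_I$. Hence, as $t$ varies, the sums $\sum_ir_ic_i1\{|b_I^i(t)|>v_i|c_i|\}$ are partial sums of $(r_ic_i)$ in one fixed order. By the inequalities of L\'evy and Khintchine, the $p$-th moment of their maximal modulus is at most $C_p(\sum_ic_i^2)^{p/2}$.

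Average over $v_1,\dots,v_n$ using Jensen's inequality, and add the bounds for the two halves. As $|c_i|=M_I^i$ and $p\ge2$, we get
$$
\E U_I^p\le C_p\E\Big(\frac1n\sum_{i\le n}(M_I^i)^2\Big)^{p/2}\le C_p\E M_I^p\le C_pw(I)^p.
$$
\end{proof}

Put
$$
X^l:=g+\sum_{k\le l}\sum_{I\in\cD_k}b_I,\qquad R^l:=X-X^l.
$$
Lemma \ref{bin} with $Y_I=M_I$ shows that $\E\|R^l\|^p<\infty$ for all $l\ge0$. Since $\|g\|\le|X(0)|+|X(1)|$, we obtain $\E\|X\|^2<\infty$. For c\`adl\`ag functions $\|\cdot\|$ is the supremum over $[0,1]$, so $\E X$ is c\`adl\`ag by dominated convergence. Symmetrization, followed by Lemma \ref{bin} with $Y_I=U_I$, gives
\begin{equation}\label{tail}
\sup_n\E\|S_n(R^l)\|\le C_p\sigma_l(m).
\end{equation}

We finish with two standard facts from \cite{VW}. First, let $(W_n)$ be bounded processes on $Q$ whose finite dimensional distributions converge. By Theorems 1.5.4 and 1.5.6 there, they converge in law in $\ell^\infty(Q)$ to a tight limit if and only if for each $\va>0$ there is a finite partition of $Q$ into sets $E_j$ with
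\begin{equation}\label{equi}
\limsup_{n\to\infty}\P\Big(\max_j\sup_{s,t\in E_j}|W_n(s)-W_n(t)|>\va\Big)<\va.
\end{equation}
Second, by Example 2.11.16 there, this convergence holds for $W_n=S_n(Y)$ whenever $Y$ has nondecreasing paths and $\E Y(0)^2+\E Y(1)^2<\infty$.

Each $b_I$ is a difference of two monotone functions bounded by $M_I$, namely
$$
b_I(t)=b_I(t\wedge t_I)-\big(b_I(t_I)-b_I(t\vee t_I)\big).
$$
A process with monotone paths is a difference of two processes with nondecreasing paths, as one sees by splitting the probability space according to the direction. Thus $X^l$ is a finite linear combination of processes to which the second fact applies. Taking a common refinement of partitions, we see that $S_n(X^l)$ satisfies (\ref{equi}).

Since $\sigma_l(m)\to0$, estimate (\ref{tail}) shows that $S_n(X)$ satisfies (\ref{equi}) as well. Its finite dimensional distributions converge to Gaussian laws. Hence $S_n(X)$ converges in law in $\ell^\infty(Q)$ to a tight Gaussian limit.

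The restrictions of c\`adl\`ag functions form a closed subspace of $\ell^\infty(Q)$, which therefore carries the limit. The extension map from this subspace to $D[0,1]$ is an isometry for the supremum norm, so it is continuous for the Skorokhod topology. Hence $X$ satisfies the CLT. \hfill$\square$

\end{document}
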